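\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathrsfs,enumitem,hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\isom}{\simeq}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

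\title{The exact precision needed to recover a curve from expansions of 1-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\ge2$ and $d\ge1$, we determine the least $B$ such that equations of a genus~$g$ curve over $\Q$ can be computed from $B$ terms of the expansions of its regular 1-forms at a point of degree~$d$.
The answer is within $2$ of $(4g+4)/d$, and it replaces the bound $19g+48$ of van Bommel, Costa, Poonen, and Srinivasan.
The proof rests on a description of the pairs of canonical curves in $\PP^{g-1}$ that meet in a scheme of length at least $3g+6$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a \defi{nice} (smooth, projective, geometrically integral) curve of genus $g\ge2$ over $\Q$, and let $P$ be a point of degree $d$ on $X$.
Suppose that all we know about $X$ is the first $B$ terms of the expansions at $P$ of a basis of its regular 1-forms.
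How large must $B$ be for us to find equations for $X$ over $\Q$?
Theorem~\ref{T:main} gives the exact answer $B(g,d)$ for all $g$ and $d$.

For $d=1$, Baker, Gonz\'alez-Jim\'enez, Gonz\'alez, and Poonen \cite[Section~2.1]{BGGP} showed that $\max(4g+5,6g-5)$ terms suffice.
For hyperelliptic curves they found the sharp values, which are $4g+5$ at a rational Weierstrass point and $2g+4$ at any other rational point.
For arbitrary $d$, van Bommel, Costa, Poonen, and Srinivasan \cite[Theorem~3.1]{BCPS} gave an algorithm using $19g+48$ terms, motivated by modular curves with no rational cusp.
Our values satisfy $B(g,1)=4g+5$ and $B(g,d)\le 2g+4$ for $d\ge2$, and $B(g,d)=2$ once $d>4g+4$.

In the hyperelliptic case we use the formula $y=dx/\omega$ as in \cite{BGGP}, and the anticanonical conic as in \cite{BCPS}.
The gain comes from computing the conic exactly before returning to the expansions, so that at most one term is ever lost.

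Most of the work goes into the nonhyperelliptic case.
Counting zeros, as in \cite[Lemma~4.1]{BCPS}, identifies the quadrics through the canonical model when $Bd>4g-4$, but for odd $d$ the product $B(g,d)\,d$ can be as small as $3g+6$.
We therefore describe, in Theorem~\ref{T:intersection}, the pairs of canonical curves with an intersection that long.
General bounds for the intersection of two projective curves are surveyed in \cite{CFF}; for canonical curves they are quadratic in $g$.
Our statement is closer in spirit to the results on curves of high self-intersection in \cite{Har69,CD}.
The pairs in Theorem~\ref{T:intersection} are then separated by using the 1-forms themselves rather than their ratios.
Certain plane quintics and trigonal curves need one term more than all hyperelliptic curves of the same genus, and they show up as exceptions in the formula for $B(g,d)$.

\section{Hyperelliptic and canonical curves}\label{S:background}

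Let $S=\Q[x_1,\ldots,x_g]$, let $I\subset S$ be the ideal of the canonical image of $X$, and let $I_n\subset S_n$ be the parts of degree $n$.
We call $X$ \defi{hyperelliptic} if its canonical map is not an embedding.
That map is then a double cover $\pi\colon X\to C$ of a genus~$0$ curve of degree $g-1$, which need not have a rational point, and $I_2$ generates $I$.
Otherwise the image is a \defi{canonical curve}, and we identify it with $X$.
The words gonality, trigonal, and plane refer to the curve over an algebraic closure.

We use the following classical facts, valid in characteristic $0$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:gonality}
The gonality $\gamma$ is at most $(g+3)/2$.
An effective divisor of degree less than $\gamma$ imposes independent conditions on $\HH^0(X,\Omega^1)$.
A line bundle of degree $e\in[0,2g]$ has $h^0\le e/2+1$ (Clifford).
See \cite[Chapters~III and~V]{ACGH}.
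\item\label{F:petri}
For a canonical curve, $S_2\to\HH^0(X,(\Omega^1)^{\tensor2})$ is surjective, so $\dim I_2=\binom{g-2}2$ (Noether).
If $g\ge4$, then $I_2$ and $I_3$ generate $I$, and $I_2$ alone does so unless $X$ is trigonal or a plane quintic (Petri).
See \cite[Chapter~III]{ACGH}.
\item\label{F:surface}
Let $X$ be a plane quartic, a plane quintic, or a trigonal curve with $g\ge5$.
Then $I_2$ defines a smooth surface $\Sigma$: geometrically, it is $\PP^2$, the Veronese surface, or the scroll swept out by the trisecant lines, respectively.
The curve $X$ is the divisor of a section of $\calN:=(\Omega^2_\Sigma)^{-1}(1)$, and $X^2$ is $16$, $25$, or $3g+6$, respectively.
See \cite[Chapter~III]{ACGH} and \cite[Section~6]{Sch}.
\item\label{F:CS}
A divisor on a product of two nice curves, of degrees $n$ and $n'$ over the factors, has self-intersection at most $2nn'$.
If equality holds, then geometrically it is linearly equivalent to a sum of pullbacks from the factors (Castelnuovo--Severi; see \cite{Kani}).
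Consequently, if $X$ has two distinct involutions with quotients of genus $h$ and $h'$, then $g\le2h+2h'+1$.
\end{enumerate}

\section{Main theorem}

Let $K=\Q(P)$, so that $d=[K:\Q]$, and let $q$ be a uniformizer of $\widehat{\OO}_{X_K,P}$.
Fix a basis $\omega_1,\ldots,\omega_g$ of $\HH^0(X,\Omega^1)$ over $\Q$, corresponding to the coordinates $x_1,\ldots,x_g$.
Write $\omega_i=w_i\,dq$ with $w_i\in K[[q]]$, and put $\bar w_i:=w_i\bmod q^B$.

Call $(g,d)$ \defi{exceptional} if $d$ is odd and one of the following holds:
\[
d>2g+2;\qquad (g,d)=(6,5);\qquad d=g+2\ \text{ and }\ 3\mid d.
\]
Define
\[
B(g,d):=
\begin{cases}
\lfloor(4g+4)/d\rfloor+2&\text{if $d$ is even,}\\
2\lfloor(2g+2)/d\rfloor+1&\text{if $d$ is odd and $(g,d)$ is not exceptional,}\\
2\lfloor(2g+2)/d\rfloor+2&\text{if $(g,d)$ is exceptional.}
\end{cases}
\]

\begin{theorem}\label{T:main}
Let $B=B(g,d)$.
\begin{enumerate}[label=\textup{(\alph*)}]
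\item There is an algorithm with the following specification.

Input: $g$, $K$, and the truncations $\bar w_1,\ldots,\bar w_g$ attached to some $X$ and $P$ as above.

Output: whether $X$ is hyperelliptic, together with the following.
\begin{itemize}
\item For nonhyperelliptic $X$, equations over $\Q$ for its canonical model in $\PP^{g-1}$.
\item For hyperelliptic $X$ of even genus, a model $y^2=f(x)$, where $f\in\Q[x]$ is separable of degree $2g+1$ or $2g+2$.
\item For hyperelliptic $X$ of odd genus, forms $Q,H\in\Q[a,b,c]$ of degrees $2$ and $g+1$ such that $C$ is isomorphic to the conic $Q=0$, and $X$ to the curve $Q=y^2-H=0$ in $\PP(1,1,1,\frac{g+1}2)$.
Given a rational point of the conic, the algorithm also returns a model $y^2=f(x)$.
\end{itemize}
\item For all $g\ge2$ and $d\ge1$, no smaller $B$ works.
There are a number field $K$ of degree $d$ and two nice curves of genus $g$ over $\Q$, not isomorphic even over $\Qbar$, that give the same $w_1,\ldots,w_g$ modulo $q^{B-1}$ for suitable points, uniformizers, and bases.
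\end{enumerate}
\end{theorem}

\begin{table}[h]
\begin{tabular}{c|ccccccccc|c}
&$d=1$&2&3&4&5&6&7&8&9&$19g+48$\\ \hline
$g=2$&13&8&5&5&3&4&2&3&2&86\\
$g=3$&17&10&5&6&3&4&3&4&2&105\\
$g=6$&29&16&9&9&6&6&5&5&3&162\\
$g=7$&33&18&11&10&7&7&5&6&4&181
\end{tabular}
\medskip
\caption{Some values of $B(g,d)$, and the bound of \cite{BCPS}.}
\end{table}

\begin{remark}
The proof of (a) applies with $\Q$ replaced by any computable field of characteristic $0$.
\end{remark}

\begin{remark}
For hyperelliptic curves the algorithm consists of linear algebra.
One nonhyperelliptic branch is an exhaustive search, for which we claim no efficiency.
That branch can be reached only for odd $d\ge11$, and one extra term always avoids it; see Remark~\ref{R:search}.
\end{remark}

\section{Intersections of canonical curves}

In this section the ground field $k$ is algebraically closed of characteristic $0$, and $V$ is the space of linear forms on $\PP^{g-1}$.
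The first lemma is classical (compare \cite[Section~4.b]{Green}); we include a proof of the form that we need.

\begin{lemma}\label{L:multiplication}
Let $\calL$ be a base point free line bundle on $X$ with $s:=h^0(\calL)\ge2$.
If the image of $X$ in $\PP^{s-1}$ has degree at least $s$, then $\HH^0(\Omega^1)\tensor\HH^0(\calL)\to\HH^0(\Omega^1\tensor\calL)$ is surjective.
\end{lemma}

\begin{proof}
Write $\calL=\OO(\sum z_i)$ for a general divisor $\sum z_i$ in $|\calL|$.
A functional on $\HH^0(\Omega^1\tensor\calL)$ that kills the image kills $\HH^0(\Omega^1)$, so it has the form $\sum\lambda_i\Res_{z_i}$.
By Serre duality, multiplying the polar part at each $z_i$ of a function in $\HH^0(\calL)$ by $\lambda_i$ gives the polar parts of another such function.
This defines an endomorphism of $\HH^0(\calL)/k$.
Evaluation at $z_i$ is an eigenvector of its transpose, with eigenvalue $\lambda_i$.
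These eigenvectors represent the points of a general hyperplane section of the image of $X$.
By the general position theorem \cite[Section~III.1]{ACGH}, they include $s$ vectors of which any $s-1$ form a basis.
So the endomorphism is a scalar, the $\lambda_i$ are equal, and the functional is zero by the residue theorem.
\end{proof}

\begin{theorem}\label{T:intersection}
Let $X\ne X'$ be canonical curves of genus $g$ in $\PP^{g-1}$.
Suppose that the scheme $X\cap X'$ has length $N\ge3g+6$.
Then one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Both are plane curves of degree $n\in\{4,5,6\}$ on the same $(n-3)$-uple embedding of $\PP^2$, and $N=n^2$.
\item Both are trigonal with the same scroll, $g\ge4$, and $N=3g+6$.
\item There is a subspace $V^-\subset V$, with no base points on $X\cup X'$, that maps both curves $2$-to-$1$ onto the same smooth curve $Y$.
For each of the two covers, $V^-$ is the space of anti-invariant $1$-forms.
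The genus $h$ of $Y$ satisfies $N\le4g+4-8h$, so $h\le(g-2)/8$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $g=3$ we are in case (i), so let $g\ge4$.
Put $Z=X\cap X'$.
Every quadric through $X$ restricts to an element of $U:=\HH^0(X',\OO(2)(-Z))$.
The line bundle here has degree $4g-4-N\le g-10$, so \ref{F:gonality} gives
\begin{equation}\label{E:U}
\dim U\le\max\bigl(0,(g-8)/2\bigr).
\end{equation}

\medskip\noindent\emph{Step 1 (Small pencils pass from $X$ to $X'$).}
Let $u_0,u_1$ be independent sections of a line bundle $\calA$ on $X$.
Let $W=\HH^0(X,\Omega^1\tensor\calA^{-1})$, and suppose that $s:=\dim W\ge(g-1)/2$.
For $v,v'\in W$, the products $u_iv$ and $u_iv'$ are linear forms, and the quadric
\[
[v,v']:=(u_0v)(u_1v')-(u_1v)(u_0v')
\]
contains $X$.
We claim that all these quadrics contain $X'$.

If not, then the map $W\tensor\OO_{X'}\to\OO_{X'}(1)^2$ given by $v\mapsto(u_0v,u_1v)$ has image $\calF$ of rank~$2$.
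The space $W$ injects into $\HH^0(\calF)$ because $X'$ lies in no hyperplane.
Since $W$ generates $\calF$, a general $v\in W$ vanishes nowhere as a section of $\calF$.
For this $v$, the quadric $[v,v']$ contains $X'$ only if $v'\in kv$.
Thus $\dim U\ge s-1\ge(g-3)/2$, contrary to \eqref{E:U}.

\medskip\noindent\emph{Step 2 (Plane curves and trigonal curves).}
Suppose that one of the curves, say $X$, is a smooth plane curve of degree $n\ge5$.
Step~1 applies to every pencil of lines, because $s=g-n+2\ge(g-1)/2$.
The resulting quadrics cut out the $(n-3)$-uple embedding of $\PP^2$.
So $X'$ lies in the same plane and also has degree $n$.
Then $N=n^2$, and $n^2\ge3g+6$ forces $n\le6$.
This is case (i).

Assume from now on that neither curve is a smooth plane curve, and that the gonality $\gamma$ of $X$ is at most that of $X'$.
Then neither curve has a line bundle of degree $\gamma+1$ with $h^0\ge3$.
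Indeed, removing any two points from such a bundle leaves $h^0\le1$, so it would embed the curve in $\PP^2$.

Let $f=u_1/u_0\colon X\to\PP^1$ have degree $\gamma$, and let $\calA=f^*\OO(1)$.
Then $h^0(\calA)=2$ and $s=g-\gamma+1\ge(g-1)/2$.
By the previous paragraph and Riemann--Roch, $W$ has no base points.
By Step~1, the ratio $u_1v/u_0v$ defines a nonconstant map $f'\colon X'\to\PP^1$ that is independent of $v\ne0$.
Near any point of $Z$, we can choose $v$ so that this ratio is a morphism on an open subset of $\PP^{g-1}$.
Hence
\begin{equation}\label{E:agree}
f|_Z=f'|_Z.
\end{equation}
The $s$-dimensional space $(u_1-tu_0)W$ of linear forms vanishes on the fibers of both $f$ and $f'$ over $t$.
By Riemann--Roch, $h^0(f'^*\OO(1))\ge\deg f'-\gamma+2$.
If $\deg f'>\gamma$, then removing points would give a bundle of degree $\gamma+1$ with $h^0\ge3$.
So $\deg f'=\gamma$.
By \ref{F:gonality}, the two fibers over a general $t$ lie in the same $\PP^{\gamma-2}$, and any $\gamma-1$ points of either fiber span it.

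If $\gamma=3$, then the curves have the same scroll.
For $g\ge5$ we get $N=3g+6$ from \ref{F:surface}.
For $g=4$, a cubic cuts out $X'$ on the quadric containing $X$, so $N=18$.
This is case (ii).

Assume now that $\gamma\ge4$.
Then $U\ne0$ by \ref{F:petri}, so $g\ge10$.

\medskip\noindent\emph{Step 3 (The main inequality).}
Choose a connected Galois cover $\tau\colon T\to\PP^1$ that factors through both $f$ and $f'$.
Let $G$ be its group and $\gamma\mu$ its degree.
Let $p_1,\ldots,p_\gamma\colon T\to X$ and $p'_1,\ldots,p'_\gamma\colon T\to X'$ be the morphisms over $\PP^1$.
Each has degree $\mu$, and $G$ permutes each list transitively.
When we speak of their linear spans, we regard them as points of $\PP^{g-1}(k(T))$.

For $i\ne j$, let $\Delta_{ij}$ be the pullback of the diagonal under $(p_i,p_j)\colon T\to X\times X$, and let $\delta_{ij}=\deg\Delta_{ij}$.
For $\beta\subset\{1,\ldots,\gamma\}$, let $C_\beta\subset X\times T$ be the sum of the graphs of the $p_j$ with $j\in\beta$.
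Let $\delta(\beta)$ be the sum of the $\delta_{ij}$ over ordered pairs of distinct $i,j\in\beta$.
Each graph has self-intersection $-\mu(2g-2)$, so applying \ref{F:CS} to $C_\beta$ gives
\begin{equation}\label{E:CS}
\delta(\beta)\le\mu\,|\beta|\,(2g-2+2|\beta|).
\end{equation}

Put $p'=p'_1$, and let $n$ be the least number of the $p_i$ whose span contains $p'$.
Then $2\le n\le\gamma-1$.
If $n\le\gamma-2$, let $\alpha$ be the set of indices of $n$ such points.
If $n=\gamma-1$, let $\alpha=\{1,\ldots,\gamma\}$.
Put $m=|\alpha|$.
We claim that
\begin{equation}\label{E:key}
(m-1)\,\mu N\le\delta(\alpha).
\end{equation}

For $|\beta|\le\gamma-1$, let $\calV_\beta$ be the pushforward to $T$ of $\Omega^1_X(-C_\beta)$.
By \ref{F:gonality}, it is a subbundle of $V\tensor\OO_T$ of corank $|\beta|$, and it generates $\Omega^1_X(-C_\beta)$ if $|\beta|\le\gamma-2$.
Call $(\beta,i)$ \emph{admissible} if $|\beta|\le\gamma-2$ and $p'$ lies in the span of the $p_j$ with $j\in\beta\cup\{i\}$, but not in the span of those with $j\in\beta$.
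For such a pair, evaluation at $p'$ gives a nonzero map of line bundles
\[
\calV_\beta/\calV_{\beta\cup\{i\}}\isom(p_i^*\Omega^1_X)\Bigl(-\sum_{j\in\beta}\Delta_{ij}\Bigr)\longrightarrow p'^*\OO(1).
\]
Both $p_i^*\Omega^1_X$ and $p'^*\OO(1)$ have degree $\mu(2g-2)$.
So the zero divisor $R_\beta$ of this map satisfies
\begin{equation}\label{E:degree}
\deg R_\beta=\sum_{j\in\beta}\delta_{ij}.
\end{equation}

We next bound $R_\beta$ from below.
Let $t\in T$ be a point of multiplicity $\nu>0$ in the divisor $p'^*Z$, which has degree $\mu N$.
Let $\Theta\subset T$ be the subscheme $\nu t$.
Then $p'|_\Theta$ factors through $Z\subset X$, so its graph is a morphism $\xi\colon\Theta\to X\times T$.

The morphism $\xi$ factors through $C_\alpha$.
If $n=\gamma-1$, this follows from \eqref{E:agree}, since $C_\alpha=X\times_{\PP^1}T$.
If $n\le\gamma-2$, it holds because the local sections of $\calV_\alpha$ generate $\Omega^1_X(-C_\alpha)$ and vanish at $p'$.
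So there are integers $\nu_j\ge0$ for $j\in\alpha$, with sum $\nu$, such that a local equation of the graph of $p_j$ pulls back under $\xi$ to an element of $\mathfrak m_t^{\nu_j}\OO_\Theta$.
Every local section of $\calV_\beta$ is divisible by the equation of $C_\beta$.
For admissible $(\beta,i)$ with $\beta\subset\alpha$, we conclude that
\begin{equation}\label{E:local}
\ord_tR_\beta\ge\sum_{j\in\beta}\nu_j.
\end{equation}

If $n\le\gamma-2$, then the pairs $(\alpha\setminus\{i\},i)$ with $i\in\alpha$ are admissible.
Summing \eqref{E:degree} and \eqref{E:local} over these pairs and over $t$ gives \eqref{E:key}.
If $n=\gamma-1$, then the pairs $(\alpha\setminus\{i,l\},i)$ with $i\ne l$ are admissible.
Summing over them gives $(\gamma-1)(\gamma-2)\mu N\le(\gamma-2)\delta(\alpha)$, which is again \eqref{E:key}.

Together, \eqref{E:CS} and \eqref{E:key} give
\[
3g+6\le N\le\frac{m(2g-2+2m)}{m-1}=3g+6-\frac{(m-3)(g+2-2m)}{m-1}.
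\]
Hence $m\le3$ or $m\ge(g+2)/2$.
If $m=3$, then \eqref{E:CS} is an equality for $\alpha$.
By \ref{F:CS}, the divisors $\sum_{j\in\alpha}p_j(t)$ are then all linearly equivalent, contrary to $\gamma\ge4$.

\medskip\noindent\emph{Step 4 (Excluding $m\ge(g+2)/2$).}
In this case $m>\gamma-2$, so $m=\gamma$ and $n=\gamma-1$.
Let $\Gamma$ and $\Gamma'$ be the fibers of $f$ and $f'$ over a general point, and let $\Lambda\isom\PP^{\gamma-2}$ be their span.
By transitivity of $G$, no point of $\Gamma'$ lies in the span of $\gamma-2$ points of $\Gamma$.

Lemma~\ref{L:multiplication} applies to $\calL=\Omega^1_X(-\Gamma)$.
Indeed, if its image had degree $s-1$, then that image would be rational, so $2g-2-\gamma\ge\gamma(s-1)$.
This would give $2g-2\ge\gamma s\ge(g+2)(g-1)/4$, which is false for $g\ge10$.
It follows that every quadric through $\Gamma$ agrees on $\Lambda$ with a quadric through $X$.

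Let $\ell$ be a nonzero linear form on $\Lambda$ that vanishes at $\gamma-2$ points of $\Gamma$.
Let $\ell'$ range over the linear forms on $\Lambda$ that vanish at the other two; these form a space of dimension $\gamma-3$.
The form $\ell$ vanishes nowhere on $\Gamma'$, and $\Gamma'$ spans $\Lambda$, so $\ell\ell'$ vanishes on $\Gamma'$ only if $\ell'=0$.
Hence $\dim U\ge\gamma-3\ge(g-4)/2$, contrary to \eqref{E:U}.

\medskip\noindent\emph{Step 5 (The case $m=2$).}
Say $\alpha=\{1,2\}$, so that $\mu N\le2\delta_{12}$.
The $G$-orbit of $\{1,2\}$ is the edge set of a regular graph on $\{1,\ldots,\gamma\}$, say of valence $\rho$.
Applying \eqref{E:CS} to the set of all indices gives
\[
\gamma\rho\,\delta_{12}\le\mu\gamma(2g-2+2\gamma)\le\mu\gamma(3g+1).
\]
So $\rho N\le6g+2$, which forces $\rho=1$.
The stabilizer of $p_1$ therefore fixes $p_2$, and $p_2=\iota p_1$ for an automorphism $\iota$ of $X$.
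The edges are the pairs $\{p_i,\iota p_i\}$, so $\iota$ is an involution.
Let $\pi\colon X\to Y$ be the quotient, and let $h$ be the genus of $Y$.
The involution has $2g+2-4h$ fixed points, so $\delta_{12}=\mu(2g+2-4h)$ and $N\le4g+4-8h$.

Each $p'_j$ lies on one of the $\gamma/2$ lines spanned by the edges, and no three of the $p'_j$ are collinear.
So each line contains exactly two of the $p'_j$, and each $p'_j$ lies on exactly one line.
The stabilizer of $p'$ thus has index $2$ in the stabilizer $G_0$ of $\{1,2\}$.
Since $T/G_0=Y$, we obtain a double cover $\pi'\colon X'\to Y$ whose general fiber spans the same line as the corresponding fiber of $\pi$.
The locally free quotients $\pi_*\OO_X(1)$ and $\pi'_*\OO_{X'}(1)$ of $V\tensor\OO_Y$ agree generically, so they are the same quotient $\calE$, and $V=\HH^0(\calE)$.

Each of the two involutions splits $\calE$ into an invariant summand $\Omega^1_Y$ and an anti-invariant summand of degree $g-1$.
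Since $g-1>2h-2$, the latter is the only line subbundle of $\calE$ of its degree.
So it is the same subbundle $\calE^-$ for both involutions.
It is very ample because $g-1\ge2h+1$.
The nonzero maps $\pi^*\calE^-\to\OO_X(1)$ and $\pi'^*\calE^-\to\OO_{X'}(1)$ are isomorphisms by degree.
Thus (iii) holds with $V^-=\HH^0(\calE^-)$.
\end{proof}

\section{Theoretical lemmas}

We return to the ground field $\Q$ and put $B=B(g,d)$.
Let $D$ be the closed point of $X$ under $P$.
Since $K=\Q(P)$, we have $\widehat{\OO}_{X,D}=K[[q]]$, and the divisor $BD$ is the scheme $Z:=\Spec K[q]/(q^B)$.
Let $J_n$ be the kernel of the map $S_n\to K[q]/(q^B)$ given by $x_i\mapsto\bar w_i$.
It contains $I_n$ and can be computed from the input.

\begin{lemma}\label{L:numbers}\hfill
\begin{enumerate}[label=\textup{(\alph*)}]
\item Both $\lceil B/2\rceil d$ and $(B-1)d$ exceed $2g+2$. If $d$ is even, then so does $(B-1)d/2$.
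\item If $Bd\le4g+4$, then $B$ and $d$ are odd and at least $3$, and $(g,d)$ is not exceptional.
\item We have $Bd\ge3g+6$. If equality holds and $g\ge4$, then $B=3$ and $d=g+2$ is prime to~$6$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d$ is even, then $(B-1)d>4g+4$, which gives everything.
Let $d$ be odd, and put $r=\lfloor(2g+2)/d\rfloor$, so that $(r+1)d\ge2g+3$.
Both $\lceil B/2\rceil$ and $B-1$ are at least $r+1$, which gives (a).
If $(g,d)$ is exceptional or $d=1$, then $Bd>4g+4$.
Otherwise $B=2r+1$ with $r\ge1$, which gives (b).
If $r\ge2$, then $Bd\ge\frac53(2g+3)=3g+5+g/3$.
If $r=1$, then $B=3$ and $d\ge g+2$.
This gives (c).
\end{proof}

\begin{lemma}\label{L:test}
The curve $X$ is hyperelliptic if and only if $\dim S_2/J_2\le2g-1$.
\end{lemma}

\begin{proof}
If $X$ is hyperelliptic, then $\dim S_2/I_2=h^0(\OO_C(2))=2g-1$.
Otherwise \ref{F:petri} gives $\dim S_2/J_2=3g-3-h^0(\OO_X(2)(-Z))$.
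This line bundle has degree at most $g-10$, so by \ref{F:gonality} the dimension is at least $3g-3-\max(0,(g-8)/2)\ge2g$.
\end{proof}

\begin{lemma}\label{L:vanishing}
Let $\pi\colon X\to Y$ be a double cover of a nice curve over $\Q$, with ramification index $e$ at $P$.
Let $\sigma$ be a section over $\Q$ of a line bundle of degree at most $2g+2$ on $Y$.
If $\ord_P\pi^*\sigma\ge B+e-2$, then $\sigma=0$.
\end{lemma}

\begin{proof}
If $e=2$, then $\pi(D)$ has degree $d$, and $\sigma$ vanishes there to order at least $\lceil B/2\rceil$.
If $e=1$, then $\pi(D)$ has degree $d$ or $d/2$, and $\sigma$ vanishes there to order at least $B-1$.
In each case $\sigma$ has more than $2g+2$ zeros, by Lemma~\ref{L:numbers}(a).
\end{proof}

\begin{lemma}\label{L:double}
Let $V^-\subset S_1$ be the space of $1$-forms negated by an involution of $X$.
Suppose that $V^-$ has no base points and defines the quotient map $\pi\colon X\to Y$ onto a smooth curve.
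Let $\calT_Y$ be the tangent bundle of $Y$, and let $\calM=\calT_Y(1)$.
View $y:=d\pi$ as a section of $\Omega^1_X\tensor\pi^*\calT_Y=\pi^*\calM$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $y^2=\pi^*H$ for a section $H$ of $\calM^{\tensor2}$ with simple zeros.
The pair $(\pi,y)$ identifies $X$ with the curve $y^2=H$ in the total space of $\calM$.
\item Given $V^-$ and $Y$, the ratios $(w_1:\cdots:w_g)$ modulo $q^B$ and the series $w_i$ modulo $q^{B-1}$ determine $y$ modulo $q^{B-1}$.
They determine $H$ as the unique solution of a linear system.
\end{enumerate}
\end{lemma}

\begin{proof}
The section $y$ is anti-invariant, and its divisor is the ramification divisor.
This gives (a), and shows that $\deg\calM^{\tensor2}\le2g+2$.

Choose $\omega=w\,dq$ in $V^-$ with $w(0)\ne0$.
Choose $\tilde\omega\in V^-$ so that $x:=\tilde\omega/\omega$ is \'etale on $Y$ at $\pi(P)$.
In the trivialization of $\calM$ by $\omega\,\frac{d}{dx}$, we have
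\[
y=\frac{dx}{\omega}=\frac1w\,\frac{dx}{dq}.
\]
We know $x$ modulo $q^B$, so we know $y$ modulo $q^{B-1}$.
Since $B\ge2$, we can tell whether $y(0)=0$, that is, whether $e=2$.
If so, then we know $y^2$ modulo $q^B$.
In both cases we know $\pi^*H$ modulo $q^{B+e-2}$, and Lemma~\ref{L:vanishing} shows that this determines $H$.
\end{proof}

When $X$ is nonhyperelliptic, the input gives the embedding $Z\subset\PP^{g-1}$.
Define a \defi{candidate} to be a canonical curve $X'\subset\PP^{g-1}$ over $\Q$ that contains $Z$, together with an isomorphism $\OO_{X'}(1)\isom\Omega^1_{X'}$, say $x_i\mapsto\omega'_i$, such that
\[
\omega'_i|_Z=\bar w_i\,dq\qquad\text{in }\ \Omega^1_{Z/\Q}=\bigl(K[q]/(q^{B-1})\bigr)\,dq.
\]
The curve $X$ itself is a candidate.

Suppose that $X$ is as in \ref{F:surface}.
Choose coordinates $\widehat{\OO}_{\Sigma,D}=K[[z,t]]$ in which restriction to $Z$ is given by $z\mapsto q$ and $t\mapsto0$.
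Fix $i$ with $w_i(0)\ne0$, and trivialize $\calN$ at $D$ by $x_i/(dt\wedge dz)$.
Put
\[
\fraka:=(t^2,\ tz^{B-1},\ z^B).
\]

\begin{lemma}\label{L:surface}
Exactly one $F\in\HH^0(\Sigma,\calN)$ satisfies $F\equiv t/\bar w_i(z)\pmod{\fraka}$.
Every candidate in the linear system $|\calN|$, and $X$ in particular, is the divisor of this $F$.
\end{lemma}

\begin{proof}
Let $X'\in|\calN|$ be a candidate.
Scale its equation $F$ so that $\omega'_i$ is the residue of the $2$-form $x_i/F$.
Since $X'$ is smooth and contains $Z$, we have $F=u\,(t-\phi(z))$ with $u$ a unit and $\phi\in(z^B)$.
Then $\omega'_i=dz/u$, so $u(z,0)\equiv1/\bar w_i(z)\pmod{z^{B-1}}$.
Hence $F$ satisfies the congruence.

It remains to show that no nonzero $\sigma\in\HH^0(\Sigma,\calN)$ lies in $\fraka$.
Suppose that one does.
Replacing $t$ by $t-\phi(z)$ does not change $\fraka$, so we may assume that $X$ is given by $t=0$.
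Since $t\notin\fraka$, the section $\sigma|_X$ is nonzero, and it vanishes on $BD$.
Thus
\[
3g+6\le Bd\le X^2\le4g+4,
\]
and Lemma~\ref{L:numbers}(b) applies.

\emph{Plane quintics.}
Here $Bd=25$, so $d=5$.
But $(6,5)$ is exceptional.

\emph{Plane quartics.}
Here $Bd=15$, so $(B,d)$ is $(3,5)$ or $(5,3)$.
The partial derivatives of the quartic form $\sigma$ vanish on the divisor $(B-1)D$ of $X$.
The line bundle $\OO_X(3)(-(B-1)D)$ has degree at most $2$, so it has $h^0\le1$.
The partial derivatives are therefore proportional, and $\sigma$ is a multiple of the fourth power of a linear form.
That form vanishes on $\lceil B/4\rceil D$, which has degree $5$ or $6$.
This is impossible on a quartic.

\emph{Trigonal curves.}
Here $B=3$, $d=g+2$, and $3\nmid d$, by Lemma~\ref{L:numbers}(c).
The divisor $\Gamma$ of $\sigma$ cuts out exactly $3D$ on $X$.
Since $X^2=3d$ is not divisible by $9$, the class of $X$ on $\Sigma_\Qbar$ is not divisible by $3$.
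This surface is a Hirzebruch surface, with ruling $R$ and a section $E$ such that $E^2=-n\le0$.
We have $X\cdot R=3$.
Also $X\cdot E>0$, since otherwise $X\sim3(E+nR)$.
So $X$ is ample.

Write $\Gamma=\sum_j j\,\Gamma_j$, where the $\Gamma_j$ are reduced, are defined over $\Q$, and have no common components.
Each nonzero $\Gamma_j$ cuts out a positive multiple of $D$ on $X$.
So $\Gamma$ is $3\Gamma_3$, $\Gamma_1+2\Gamma_2$, or $\Gamma_1$.
The first case has just been excluded.

In the second case, $\Gamma_1$ and $\Gamma_2$ both cut out $D$, so $\Gamma_1\cdot\Gamma_2\ge d$ and
\[
d=\Gamma_1^2+2\,\Gamma_1\cdot\Gamma_2=\Gamma_1\cdot\Gamma_2+2\,\Gamma_2^2.
\]
Hence $\Gamma_1^2<0$ and $\Gamma_2^2\le0$.
It follows that $n>0$ and $E\subset\Gamma_1$.
Then $\Gamma_2$ does not contain $E$, so it is nef, of square $0$, and thus a sum of rulings.
This makes $d=X\cdot\Gamma_2$ divisible by $3$, a contradiction.

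In the third case, $\Gamma$ is reduced and geometrically connected, of arithmetic genus $g$.
Let $\delta_p$ and $b_p$ be the delta invariant and the number of branches at a geometric point $p$.
Connectedness bounds the number of components by $1+\sum(b_p-1)$, so $g\ge\sum(\delta_p-b_p+1)$.
Each term is nonnegative, and it is positive at every planar singularity other than a node.
Since $\fraka\subset(t^2)+(z,t)^3$, the $g+2$ geometric points of $D$ are such singularities.
This is again a contradiction.
\end{proof}

\begin{corollary}\label{C:unique}
If $X$ is nonhyperelliptic, then every candidate $X'$ equals $X$.
\end{corollary}

\begin{proof}
Suppose that $X'\ne X$.
Since $Bd\ge3g+6$, Theorem~\ref{T:intersection} applies over $\Qbar$.
For plane sextics, and for trigonal curves of genus $4$, it forces $Bd$ to be the even number $3g+6$, contrary to Lemma~\ref{L:numbers}(b).
Lemma~\ref{L:surface} excludes the rest of cases (i) and (ii).

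So we are in case (iii).
By \ref{F:CS}, $X_\Qbar$ has only one involution with quotient of genus at most $(g-2)/8$.
Hence this involution, $V^-$, and $Y$ are defined over $\Q$.
Apply Lemma~\ref{L:double} to $X$ and to $X'$, using on $X'$ any uniformizer that restricts to $q$ on $Z$.
The two curves give the same $H$, and the same $y$ modulo $q^{B-1}$.
So there is an isomorphism $\theta\colon X\to X'$ over $Y$ that respects $y$ and is the identity on $(B-1)D$.
It respects the form $\omega=dx/y$, which does not vanish at $D$.
On $(B-1)D$ it also respects the functions $\omega_i/\omega$.
Thus $\theta^*\omega'_i-\omega_i$ vanishes on $(B-1)D$, which has degree greater than $2g-2$.
So $\theta^*\omega'_i=\omega_i$ for all $i$, and $X'=X$.
\end{proof}

The last lemma involves no expansions.
It combines the Lie algebra method of \cite{GHPS} with linear systems like those in \cite[Section~5]{BCPS}.

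\begin{lemma}\label{L:conic}
Let $X$ be hyperelliptic.
From $I_2$, linear algebra yields an isomorphism $(F_1:\cdots:F_g)$ onto $C$ from $\PP^1$ if $g$ is even, and from a conic $Q=0$ if $g$ is odd.
The $F_i$ are forms of degree $g-1$ or $(g-1)/2$, respectively.
\end{lemma}

\begin{proof}
The traceless $g\times g$ matrices whose associated derivations of $S$ preserve $I_2$ form the Lie algebra $\HH^0(C,\calT_C)$ of the automorphism group of $C$.
Compute a basis $\partial_0,\partial_1,\partial_2$, and put $u_j=x_1\partial_jx_2-x_2\partial_jx_1=x_1^2\,\partial_j(x_2/x_1)$.
Then $u=(u_0:u_1:u_2)$ is the anticanonical embedding of $C$.
Let $Q$ be the quadratic relation among the $u_j$ in $S/I$.

Let $r=\lfloor g/2\rfloor$.
Solve the equations $x_1F_i(u)=x_iF_1(u)$ in $S/I$ for forms $F_i$ of degree $r$ modulo $Q$.
The solutions correspond to the homomorphisms $\OO_C(1)\to\calT_C^{\tensor r}$, that is, to the sections of a line bundle of degree $2r-g+1$.
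If $g$ is odd, this degree is $0$, and any nonzero solution is as required.
If $g$ is even, the degree is $1$, and the ratio of two independent solutions is a function $x$ of degree $1$ on $C$.
In that case, solve $x_1F_i(x)=x_iF_1(x)$ for polynomials $F_i$ of degree at most $g-1$, and homogenize.
\end{proof}

\section{Proof of main theorem: the algorithm}

We now prove Theorem~\ref{T:main}(a).

\begin{enumerate}
\item (Decide whether $X$ is hyperelliptic.)
Compute $J_2$ and apply Lemma~\ref{L:test}.
If $X$ is nonhyperelliptic, go to Step~\ref{Step:four}.

\item (Find the genus $0$ quotient.)
Lemma~\ref{L:vanishing}, applied to $\OO_C(2)$, shows that $J_2=I_2$.
Use Lemma~\ref{L:conic} to identify $C$ with $\PP^1$ or with a conic $Q=0$.
This identification is an exactly known isomorphism, so we know the map $Z\to C$ in the new coordinates with no loss of precision.

\item (Find the double cover.)
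Let $\eta$ be the generator $a\,db-b\,da$ of $\Omega^1(2)$ on $\PP^1$, or the generator $(a\,db-b\,da)/(\partial Q/\partial c)$ of $\Omega^1(1)$ on the conic.
Apply Lemma~\ref{L:double} with $V^-=S_1$.
The $F_i$ and $\eta$ identify $\calM$ with $\OO(g+1)$ on $\PP^1$, or with $\OO(\frac{g+1}2)$ on the conic, in such a way that $y=F_i\eta/\omega_i$.
Solve the linear system for $H$.

If $g$ is even, then $H$ is a separable binary form of degree $2g+2$; return $f(x)=H(1,x)$.
If $g$ is odd, then $H$ is a ternary form of degree $g+1$ modulo $Q$; return $Q$ and $H$.
Given a rational point of the conic, parametrize the conic and substitute into $H$ to obtain $f$.

\item\label{Step:four} (Treat genus $4$.)
If $g=4$, then $Bd>18$ by Lemma~\ref{L:numbers}.
Counting zeros gives $J_2=I_2$ and $J_3=I_3$.
Return bases of these spaces.

\item\label{Step:quadrics} (Use the quadrics if they are known.)
Suppose that $\dim J_2=\binom{g-2}2$, so that $J_2=I_2$.
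If $J_2$ defines a curve, return a basis of $J_2$.
Otherwise it defines the surface $\Sigma$ of \ref{F:surface}.
Compute $\HH^0(\Sigma,\calN)$, solve the linear congruence of Lemma~\ref{L:surface}, and return equations for the divisor of $F$.

\item\label{Step:search} (Search in the remaining case.)
Enumerate the pairs consisting of a finite list of homogeneous polynomials in $S$ and an expression for a rational $1$-form $\omega'_1$.
For each pair, test whether the polynomials define a nondegenerate nice curve of genus $g$ and degree $2g-2$, and whether the forms $\omega'_i=(x_i/x_1)\,\omega'_1$ make it a candidate.
These tests are effective by Gr\"obner basis methods.
Return the first candidate found.
The search ends because $X$ is a candidate, and the answer is correct by Corollary~\ref{C:unique}.\qed
\end{enumerate}

\begin{remark}\label{R:search}
Step~\ref{Step:search} is reached only if $(\Omega^1)^{\tensor2}(-BD)$ has a nonzero section, so only if $Bd\le4g-4$.
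By Lemma~\ref{L:numbers}, $d$ is then odd and $(B+1)d\ge4g+6$, so $d\ge11$.
The inequality $(B+1)d\ge4g+6$ also shows that $B+1$ terms determine $I_2$ by linear algebra, after which Step~\ref{Step:quadrics} applies.
\end{remark}

\section{Sharpness of the precision}

We now prove Theorem~\ref{T:main}(b).
The first construction below extends the examples for $d=1$ in \cite[Section~2.1]{BGGP}.

\begin{lemma}\label{L:moduli}
Let $p_\lambda$ be a pencil of binary forms whose general member is separable.
Suppose that some member over $\Qbar$ has a double root and at least two simple roots.
For infinitely many $\lambda\in\Q$, let $X_\lambda$ be a nice curve of genus at least $2$ that is geometrically a Galois cover of $\PP^1$ branched exactly at the roots of $p_\lambda$.
Then the $X_\lambda$ are not all isomorphic over $\Qbar$.
\end{lemma}

\begin{proof}
Some cross-ratio of four roots degenerates at the special member, so it is a nonconstant algebraic function of $\lambda$.
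A fixed curve of genus at least $2$ has finitely many automorphisms, so it accounts for only finitely many cross-ratios.
\end{proof}

The following three cases cover all pairs $(g,d)$.

\begin{enumerate}
\item ($B\ge3$ and $(g,d)$ is not exceptional: hyperelliptic curves.)
If $d$ is even, put $e=1$, $b=B-2$, and $\delta=d/2$.
If $d$ is odd, put $e=2$, $b=(B-1)/2$, and $\delta=d$.
In both cases $b\ge1$ and $b\delta\le2g+2$.
Let $m(x)=x^\delta-2$, and let $\alpha$ be a root of $m$.
Choose $f\in\Q[x]$ of degree $2g+2$ as follows.
\begin{itemize}
\item If $d$ is even, take $f$ prime to $m$, with one double root and all other roots simple.
Scale $f$ so that $f(\alpha)$ is not a square in $\Q(\alpha)$.
\item If $d$ is odd and $d\le2g-1$, take $f=mf_1$, where $f_1$ is prime to $m$ and has one double root and all other roots simple.
\item If $d=2g+1$, so that $b=1$, take $f=xm$.
\end{itemize}
Let $f_\lambda=f+\lambda m^b$.
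This pencil satisfies the hypotheses of Lemma~\ref{L:moduli}; the special member is $\lambda=0$, or $\lambda=-\alpha$ in the last case.
For all but finitely many $\lambda\in\Q$, the curve $X_\lambda\colon y^2=f_\lambda(x)$ has genus $g$.
It contains the point $P=(\alpha,\sqrt{f(\alpha)})$, which has degree $d$ and does not depend on $\lambda$.

On $X_\lambda$, let $q$ be the uniformizer at $P$ with $dq=dx/y$.
Let $\omega_i=x^{i-1}\,dx/y$, so that $w_i=x(q)^{i-1}$.
The series $x(q)$ satisfies
\[
\frac{d^2x}{dq^2}=\tfrac12f'_\lambda(x),\qquad x(0)=\alpha,\qquad\frac{dx}{dq}(0)=\sqrt{f(\alpha)},\qquad\ord_q(x-\alpha)=e.
\]
Suppose that the series for two values of $\lambda$ first differ in degree $\rho$, so $\rho\ge2$.
Subtracting the two differential equations gives $\rho-2\ge\min(\rho,\,e(b-1))$.
Hence $\rho\ge e(b-1)+2=B-1$.
So all the $X_\lambda$ have the same expansions modulo $q^{B-1}$, and two of them are nonisomorphic by Lemma~\ref{L:moduli}.

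\item ($B\ge3$ and $(g,d)$ is exceptional: plane quintics and trigonal curves.)
Put $b=B-1$.
Then either $b=d=5$ and $g=6$, or else $b=3$ and $d=g+2$ is a multiple of $3$ with $d\ge9$.
Let $X_\lambda$ be the nice model of
\[
x^d=2+t+\lambda t^b.
\]
For all but finitely many $\lambda$, the affine curve is smooth and there are $b$ points at infinity.
At each of them, $x$ and $t$ have poles of orders $1$ and $d/b$.
By Riemann--Hurwitz, the canonical degree is $(b-1)d-2b=2g-2$.
The $g$ forms
\[
x^it^j\,\frac{dt}{x^{d-1}}\qquad\bigl(i,j\ge0,\ \ i+(j+1)d/b\le d-2\bigr)
\]
are regular and independent, so they form a basis.
Take $P=(2^{1/d},0)$ and $q=t$.
Then $x=(2+q+\lambda q^b)^{1/d}$, so the expansions modulo $q^b=q^{B-1}$ do not depend on $\lambda$.

The map $t$ is geometrically a cyclic cover.
It is branched at the roots of $2+t+\lambda t^b$, and also at $\infty$ if $b=3$.
For one nonzero $\lambda$, this polynomial has a double root at $t=-2b/(b-1)$ and its other roots are simple.
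So Lemma~\ref{L:moduli} applies.

\item ($B=2$: two curves with a common $x$-coordinate.)
Here $d>2g+2$.
Let $h\in\Q[x]$ be monic and separable of degree $2g+1$, with $h(0)\ne0$, and consider
\[
X_1\colon y^2=h(x),\qquad X_2\colon y^2=x\,h(x).
\]
If $R$ is the set of roots of $h$, then $R\cup\{c\}$ is projectively equivalent to $R\cup\{\infty\}$ for only finitely many $c$.
So after replacing $h(x)$ by a suitable $h(x+c)$, the two curves are not isomorphic over $\Qbar$.

The curve $W\colon v^2=h(u^2)$ has genus $2g$, and it maps to $X_1$ and $X_2$ by $(u^2,v)$ and $(u^2,uv)$.
Let $\infty_+$ be one of its two rational points at infinity.
It is not a Weierstrass point, so for each $n>2g$ some function in $\Q(W)$ has polar divisor $n\infty_+$.
Put $x=u^2$.
The extension $\Q(W)/\Q(x)$ is biquadratic, and only one of its three involutions fixes $\infty_+$.
That involution fixes no function with a pole of odd order there.
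So we can choose $\psi$ with polar divisor $d\infty_+$ that is fixed by none of the three; for even $d$, add a function with polar divisor $(d-1)\infty_+$ if necessary.

Then $\Q(W)=\Q(\psi,x)$, and $x$ has degree $d$ over $\Q(\psi)$.
By Hilbert's irreducibility theorem, some fiber of $\psi$ is a closed point of degree $d$ whose residue field $K$ is generated by the value $\alpha$ of $x$.
Its images on $X_1$ and $X_2$ therefore both have residue field $K$.
On each curve, take $dq=dx/y$ and $\omega_i=x^{i-1}\,dx/y$.
Both curves then give $w_i\equiv\alpha^{i-1}\pmod q$.\qed
\end{enumerate}

\end{document}
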